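\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assump}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\bm{1}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Sig}{\hat{\bm{\Sigma}}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dlim}{\stackrel{d}{\longrightarrow}}

\title{\sc Inference on Strong Social Interactions\\ from a Single Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

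\begin{document}
\maketitle

\begin{abstract}
We study binary games of complete information with strategic complements when the data come from one network and the largest (or smallest) equilibrium is played. Existing central limit theorems for this model require interactions too weak to sustain large cascades, as well as restrictions on the network. We dispense with both. We exhibit closed-form moment functions that are exactly uncorrelated across agents on every network, and prove that their studentized sum is standard normal up to an error of order $(1+\chi_n)/\sqrt n$, where $\chi_n$ is a social multiplier. The multiplier has a bounded integral over the payoff intercept. Normality can therefore fail only at tipping points, and an example shows that it can fail there. For probit and logit games we obtain root-$n$ consistent estimators and tests that need neither simulation nor a HAC variance estimator. Given a randomized incentive with large support, we obtain a closed-form estimator of the peer effect whose clustered standard errors are valid even if the network is endogenous, unobservables are arbitrarily dependent, and links cross clusters.

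\medskip
\noindent{\sc JEL Codes}: C12, C31, C57

\noindent{\sc Keywords}: peer effects, supermodular games, cascades, Stein's method
\end{abstract}

\section{Introduction}

In a threshold model, an agent adopts a behavior once enough of her peers have done so (Granovetter, 1978). Much of the model's appeal is that it produces cascades, in which a change in the incentives of a few agents alters the decisions of many. Its econometric counterpart is a binary game of complete information, often observed on a single network. The researcher then has one draw of a long, dependent vector of actions from which to estimate the peer effect and its standard error.

The available normal approximations for this problem exclude large cascades by assumption. Leung (2019, Assumption 5.1) requires, roughly, that the expected degree times the probability that an agent's action depends on her peers be less than one. Xu and Lee (2015) and Leung and Moon (2026) use conditions of the same kind. Such {\em subcriticality} conditions restrict the very parameter under study. If the expected degree is five and the probit index is $\delta(S_i-1/2)$, where $S_i$ is the share of adopting neighbors, then $\delta$ cannot exceed about $0.5$. These results also require links to be short in some underlying space. Implementing them involves simulating the game or choosing a bandwidth for a heteroskedasticity and autocorrelation consistent (HAC) variance estimator.

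This paper removes these requirements for games with strategic complements in which an extremal equilibrium is played. That selection rule is the basis of structural estimation in Krauth (2006), Jia (2008), Xu and Lee (2015), and Graham and Pelican (2023). It is also the outcome of myopic best-response dynamics started from full or zero adoption.

The starting point is a choice of residual. Suppose agent $i$ adopts when $X_i'\beta+\delta S_i+\varepsilon_i\ge0$, where $-\varepsilon_i$ has distribution function $F$, and the largest equilibrium is played. The probit or logit score is biased because $S_i$ responds to $\varepsilon_i$. Yet
\begin{equation}\label{W}
W_i=\frac{Y_i}{F(X_i'\beta+\delta S_i)}-1
\end{equation}
has mean zero, and so does the product of the residuals of any nonempty set of agents. This holds for every network and every $\delta\ge0$. The reason is that an adopter's peers behave exactly as they would if she had been forced to adopt, while the residual of a non-adopter does not involve her peers at all.

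Zero correlation does not imply normality, and it does not provide an estimator. Our contributions are the following.
\begin{enumerate}
\item We prove a normal approximation for a class of moments containing \eqref{W} (Theorem \ref{clt}). Its error is of order $(1+\chi_n)/\sqrt n$, where the social multiplier $\chi_n$ is essentially the mean size of the cascade caused by one agent. The constant does not depend on the network.
\item We show that $\chi_n$ is never of larger order than $\sqrt n$ and that its integral over the payoff intercept is bounded (Theorem \ref{mult}). Averaged over the intercept, the approximation error is thus $O(n^{-1/2})$ on every network, as it is for independent data. Normality can fail only where the expected adoption rate jumps. A common shock with a bounded density removes even this exception.
\item For probit and logit games on exogenous networks, we obtain finite-sample confidence sets, GMM inference with the standard errors for independent data, and an estimator that is root-$n$ consistent on sparse networks at any strength of interactions (\S\ref{sexo}).
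\item With a randomized incentive of large support, we obtain root-$n$ inference on the peer effect that leaves the network and the unobservables free to be arbitrarily dependent (\S\ref{sendo}). No stationarity condition is used. Network endogeneity and nonstationarity are the two cases that Leung (2019) leaves open for the network HAC estimator. We handle them by changing the moments.
\end{enumerate}
Our results do not nest those of Leung (2019). Under subcriticality, he covers strategic substitutes, other selection rules, dynamic models, and arbitrary local moments, and we cover none of these.

{\bf Related Literature.} Kojevnikov, Marmer and Song (2021) give limit theory for data whose dependence decays with path distance, which large cascades can violate. Graham and Pelican (2023) show how to simulate the likelihood of large supermodular games. Li and Henry (2022) and Gao and Li (2026) obtain finite-sample confidence sets in games without restricting interactions or equilibrium selection. Their procedures rest on inequalities. We restrict selection and in return obtain equalities, point estimates, and tests of exact asymptotic size.

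The identity for \eqref{W} extends to general monotone games the Wald identity of Ball (1986) for the final size of an epidemic. Related martingale estimating equations are standard for epidemics with homogeneous or multitype mixing (Becker, 1989; Andersson and Britton, 2000). Studentized CLTs that survive phase transitions are known for conditionally centered random fields (Comets and Jan\v{z}ura, 1998; Deb, 2025). They use the distribution of one outcome given all the others, which has no closed form in our game, and our residuals are not centered in that sense. Our proof uses the method of Stein (1972), perturbing one input at a time as in Chatterjee (2008). Bounding total influence by the derivative of a monotone mean is an idea from percolation theory (Russo, 1982). The estimator in \S\ref{sendo} adapts the special regressor of Lewbel (2000).

{\bf Outline.} We introduce the model and moments in \S\ref{smodel} and state the CLT in \S\ref{sclt}. Exogenous and endogenous networks are treated in \S\ref{sexo} and \S\ref{sendo}, and \S\ref{sconc} concludes. Proofs are in the appendix.

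{\bf Notation.} Vectors are ordered componentwise, $|\cdot|$ is the Euclidean norm, and $\lambda_{\min}$ is the smallest eigenvalue. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or the network and may change from line to line.

\section{Model}\label{smodel}

\subsection{Game and Equilibrium Selection}

Agents $i=1,\dots,n$ choose binary actions, and we call action 1 adoption. Agent $i$ responds to a profile $y\in\{0,1\}^n$ through an {\em exposure} $S_i(y)\in[0,1]$ that does not depend on $y_i$. An example is the share of her neighbors in a network $\bm A$ who adopt. Her net payoff from adoption is $u_i(S_i(y))+\tau_i$, where $\tau_i$ is a real-valued {\em shock}. An equilibrium solves
\begin{equation}\label{game}
y_i=\ind\{u_i(S_i(y))+\tau_i\ge0\},\qquad i=1,\dots,n.
\end{equation}
We call $(S_i,u_i)_{i=1}^n$ the {\em environment}. It contains the network, the covariates, and any unobservables other than the shocks. It may vary arbitrarily with $n$. Finite-sample statements are conditional on it.

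\begin{assump}[Monotone Game]\label{amain}
(a) $S_i$ and $u_i$ are nondecreasing. (b) Given the environment, $\tau_1,\dots,\tau_n$ are independent. (c) The observed profile $\Y$ is the largest solution of \eqref{game}.
\end{assump}

\noindent We maintain this assumption throughout. A largest solution exists by Tarski's (1955) theorem. With continuously distributed shocks, the smallest equilibrium is covered by exchanging the labels of the two actions. Define the choice probabilities $p_i(s)=\prob(u_i(s)+\tau_i\ge0)$. For a set of agents $H$, let $\Y^H$ be the largest equilibrium when the members of $H$ are forced to adopt, with all shocks held fixed. We write $\Y^i$ for $\Y^{\{i\}}$.

\subsection{Network Moments}

Fix a partition of the agents into {\em groups} of size at most $D$, and let $g(i)$ be the group of $i$. The econometrician chooses the partition, which places no restriction on who interacts with whom. Groups of size one are the leading case. Let $\tau_g$ collect the shocks of group $g$, and let $\E_i$ denote integration over $\tau_i$ alone.

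\begin{definition}\label{dbal}
An {\em agent statistic} with values in $\R^k$ is {\em balanced} if it has the form
\[
\psi_i(\tau,y)=y_i\,a_i(\tau_{g(i)},S_i(y))-b_i(\tau_{g(i)}),
\]
where $|a_i|,|b_i|\le L$, $a_i$ is $L$-Lipschitz in its last argument, and
\begin{equation}\label{bal}
\E_i\big[\ind\{u_i(s)+\tau_i\ge0\}\,a_i(\tau_{g(i)},s)-b_i(\tau_{g(i)})\big]=0\quad\text{for all }s\in[0,1].
\end{equation}
\end{definition}

\noindent Condition \eqref{bal} says that the statistic would have mean zero if exposure were exogenous. The probit score also has this property. What the score lacks is the requirement that exposure enter only for adopters.

\begin{example}\label{eW}
Suppose each $p_i$ is Lipschitz and bounded away from zero, uniformly in $i$. Let $W_i=Y_i/p_i(S_i(\Y))-1$, and let the instruments $h_i$ be bounded functions of the environment. Then $\psi_i=h_iW_i$ is balanced, with groups of size one.
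\end{example}

Write $\psi_i$ for $\psi_i(\tau,\Y)$, and define
\[
\psi_g=\sum_{i\in g}\psi_i,\qquad \nu=\frac1{\sqrt n}\sum_g\psi_g,\qquad \Sig=\frac1n\sum_g\psi_g\psi_g',\qquad T=\Sig^{-1/2}\nu .
\]
Thus $T$ is studentized as if the groups were independent.

\begin{theorem}[Exact Orthogonality]\label{orth}
Let the agent statistics be balanced. For any $r\ge1$ distinct groups $g_1,\dots,g_r$ and any $v_1,\dots,v_r\in\R^k$,
\[
\E\Big[\prod_{l=1}^r v_l'\psi_{g_l}\Big]=0 .
\]
In particular, $\E[\nu]=0$ and $\var(\nu)=\E[\Sig]$. If each $v'\psi_g$ lies in a nonrandom interval of length $R_g$, then $\prob(|\sum_gv'\psi_g|\ge x)\le2\exp(-2x^2/\sum_gR_g^2)$ for all $x>0$.
\end{theorem}
\begin{proof} See \S\ref{porth}. \end{proof}

\begin{remark}[Completeness]
In Example \ref{eW}, the theorem gives $\E[\prod_{i\in H}Y_i/p_i(S_i(\Y))]=1$ for every $H$. As linear equations in the probabilities of the $2^n$ profiles, these are triangular with respect to set inclusion and have a nonzero diagonal. They therefore determine the distribution of $\Y$. Any equilibrium satisfying them is bounded above by the largest one and has the same distribution, so it equals the largest one almost surely.
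\end{remark}

\section{CLT for Balanced Moments}\label{sclt}

\subsection{Social Multiplier}

Define an adoption index and the {\em social multiplier} by
\[
M(y)=\frac1{2n}\sum_{j=1}^n\big(y_j+S_j(y)\big)\in[0,1],\qquad \chi_n=\sum_{i=1}^n\E\big[M(\Y^i)-M(\Y)\big]\ge0 .
\]
If exposures are neighbor averages on a regular network, $M$ is the adoption rate. In that case $\chi_n$ is the expected number of agents who switch when a randomly chosen agent is forced to adopt. Subcriticality conditions give this number exponential tails. We will only need its mean to be $o(\sqrt n)$.

\subsection{Main Result}

A {\em local average} is a statistic $B=n^{-1}\sum_iB_i(\tau_{g(i)},Y_i,S_i(\Y))\in\R^m$, where each $B_i$ is bounded by $L$ and is $L$-Lipschitz in its last argument. The Jacobian of a moment function is an example. Let $\mathbb S_k$ be the open cone of positive definite $k\times k$ matrices, and let $N\sim\mathcal N(0,\bm I_k)$ be independent of everything else.

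\begin{theorem}[Normal Approximation]\label{clt}
Let the agent statistics be balanced and let $B$ be a local average. For any smooth, compactly supported function $\varphi$ on $\R^k\times\mathbb S_k\times\R^m$,
\begin{equation}\label{be}
\big|\E[\varphi(T,\Sig,B)]-\E[\varphi(N,\Sig,B)]\big|\le C\,\frac{1+\chi_n}{\sqrt n},
\end{equation}
where $C$ depends only on $\varphi$, $D$, and $L$. Both integrands are taken to be zero when $\Sig$ is singular.
\end{theorem}
\begin{proof} See \S\ref{pclt}, which begins with a sketch. \end{proof}

\noindent The theorem does not assume or imply a law of large numbers. If a few agents are very influential, $\Sig$ and $B$ may remain random in the limit. The conclusion is that $T$ is nonetheless close to a normal vector independent of them.

\subsection{Tipping Points}

We next show that the multiplier is rarely large. Replace every $u_i$ by $u_i+\alpha$, where $\alpha$ is a common intercept. Write $p_i(s;\alpha)$ and $\chi_n(\alpha)$ for the resulting objects, and let $m_n(\alpha)=\E_\alpha[M(\Y)]$. This {\em adoption curve} is nondecreasing and takes values in $[0,1]$.

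\begin{assump}[Dispersed Shocks]\label{adisp}
There are a compact interval $I$ and $\kappa\in(0,1/2]$ such that $p_i(s;\alpha)\ge\kappa$ and $p_i(s;\alpha+t)\ge p_i(s;\alpha)+\kappa t$ for all $i$, $s\in[0,1]$, $\alpha\in I$, and $t\in[0,\kappa]$.
\end{assump}

\noindent This holds, for instance, if the $u_i$ are uniformly bounded and the shocks have a common continuous, positive density.

\begin{theorem}[Size of the Multiplier]\label{mult}
Suppose Assumption \ref{adisp} holds.
\begin{enumerate}[(a)]
\item For all $\alpha\in I$ and $t\in(0,\kappa]$,
\[
\chi_n(\alpha)\le\sqrt{n/\kappa}\qquad\text{and}\qquad \chi_n(\alpha)\le\frac{m_n(\alpha+t)-m_n(\alpha)}{\kappa t}+nt .
\]
\item $\int_I\chi_n(\alpha)\,d\alpha\le1/\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof} See \S\ref{pmult}. \end{proof}

Suppose balanced statistics are given for each $\alpha\in I$, with common $D$ and $L$. By part (b), the left side of \eqref{be} integrates over $I$ to at most $C/\sqrt n$, whatever the network and the strength of interactions. For limit statements, we allow a random environment, hold $D$, $L$, $I$, and $\kappa$ fixed, and call a sequence of games {\em non-tipping} if $\chi_n=o_p(\sqrt n)$.

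\begin{cor}\label{cmain}
(a) Under Assumption \ref{adisp}, a sequence is non-tipping in each of the following cases:
\begin{enumerate}[(i)]
\item $\alpha\in I$ satisfies $m_n(\alpha+n^{-1/2})-m_n(\alpha)\to0$;
\item $m_n$ converges pointwise, and $\alpha\in I$ is not among the at most countably many discontinuities of the limit;
\item $\alpha$ is a common shock, drawn independently of the other primitives from a fixed bounded density on $I$.
\end{enumerate}
(b) If the sequence is non-tipping and $1/\lambda_{\min}(\Sig)=O_p(1)$, then $(T,\Sig,B)$ and $(N,\Sig,B)$ have the same subsequential limits in distribution. In particular, $T\dlim\mathcal N(0,\bm I_k)$.
\end{cor}
\begin{proof} See \S\ref{pmult}. \end{proof}

Normality can thus fail only when the multiplier attains its largest possible order. The next result shows that it can indeed fail there, so $o(\sqrt n)$ cannot be weakened to $O(\sqrt n)$.

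\begin{prop}\label{ptip}
Consider the complete network with $S_i(y)=\sum_{j\ne i}y_j/(n-1)$, standard logistic shocks, and $u_i(s)=\alpha+\delta s$. Let $\delta>4$, $s_1=(1+\sqrt{1-4/\delta})/2$, and $\alpha=\log(s_1/(1-s_1))-\delta s_1$. For $\psi_i=W_i$, we have $\lim_n\prob(T>0)>1/2$, and $\chi_n$ is of exact order $\sqrt n$.
\end{prop}
\begin{proof} See \S\ref{pmult}. \end{proof}

\section{Inference with an Exogenous Network}\label{sexo}

This section treats the model of Xu and Lee (2015), which is the first static application in Leung (2019, \S3.1.1). In this section and the next, $S_i$ abbreviates $S_i(\Y)$.

\begin{assump}[Parametric Game]\label{apar}
$u_i(s)=X_i'\beta_0+\delta_0s$ and $\tau_i=\varepsilon_i$, where $\delta_0\ge0$ and $\theta_0=(\beta_0,\delta_0)$ lies in a compact set $\Theta$. The errors are i.i.d.\ and independent of $(\bm X,\bm A)$, which determines the functions $S_i(\cdot)$. The known distribution function $F$ of $-\varepsilon_i$ is twice continuously differentiable with $F'>0$. The covariates are uniformly bounded.
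\end{assump}

\subsection{Method of Moments}

Let $h_i\in\R^k$ be uniformly bounded functions of $(\bm X,\bm A)$ with $\lambda_{\min}(n^{-1}\sum_ih_ih_i')\ge c$. A natural choice, following Bramoull\'e, Djebbari and Fortin (2009), stacks own covariates and neighbors' average covariates. With $W_i(\theta)$ given by \eqref{W}, define
\[
\bar\psi(\theta)=\frac1n\sum_ih_iW_i(\theta),\qquad \Sig(\theta)=\frac1n\sum_ih_ih_i'W_i(\theta)^2,\qquad J(\theta)=\frac{\partial\bar\psi(\theta)}{\partial\theta'},
\]
and $\Omega=J'\Sig^{-1}J$. Given a preliminary estimator $\tilde\theta\in\Theta$, the one-step GMM estimator is $\hat\theta=\tilde\theta-(\Omega^{-1}J'\Sig^{-1}\bar\psi)(\tilde\theta)$.

\begin{theorem}\label{gmm}
Suppose Assumption \ref{apar} holds.
\begin{enumerate}[(a)]
\item For every $n$ and $q\in(0,1)$, the following set contains $\theta_0$ with probability at least $1-q$:
\[
\Big\{\theta\in\Theta:\ \Big(\sum_ih_{il}W_i(\theta)\Big)^2\le\frac{\log(2k/q)}2\sum_i\frac{h_{il}^2}{F(X_i'\beta)^2}\ \text{ for }l=1,\dots,k\Big\}.
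\]
\item If the sequence is non-tipping, $n(\bar\psi'\Sig^{-1}\bar\psi)(\theta_0)$ is asymptotically chi-squared with $k$ degrees of freedom.
\item If in addition $\tilde\theta-\theta_0=O_p(n^{-1/2})$ and $1/\lambda_{\min}(J(\theta_0)'J(\theta_0))=O_p(1)$, then for any $v\ne0$,
\[
\frac{\sqrt n\,v'(\hat\theta-\theta_0)}{(v'\Omega(\tilde\theta)^{-1}v)^{1/2}}\dlim\mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}
\begin{proof} See \S\ref{pexo}. \end{proof}

\noindent Part (a) holds even at tipping points. Parts (a) and (b) need no identification condition. Part (c) uses the textbook GMM standard error for independent data and the usual rank condition. None of the procedures solves or simulates the game.

\subsection{A Root-$n$ Consistent Estimator}

It remains to construct $\tilde\theta$, which requires global identification. We obtain it from one excluded covariate.

\begin{assump}[Excluded Covariate]\label{aexc}
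$F$ is standard logistic or standard normal. Write $X_i=(V_i',Z_i)'$ and $\beta=(\beta_1',\gamma)'$. Given $(\bm V,\bm A)$, which determines the functions $S_i(\cdot)$, the scalars $Z_i$ are i.i.d.\ from a fixed, unknown distribution $\pi$ whose support is compact and has at least four points. Also $|\gamma_0|\ge c$.
\end{assump}

\noindent The other covariates $V_i$ may depend on the network and may include their own neighbor averages. Let $t_i(\theta)=V_i'\beta_1+\delta S_i$. We show that, conditional on the whole profile $\Y$, the $Z_i$ of the adopters are independent, with distributions proportional to $F(t_i(\theta_0)+\gamma_0z)\pi(dz)$. Accordingly, let $\tilde\theta$ maximize over $\Theta$
\[
\ell_n(\theta)=\sum_{i=1}^nY_i\log\frac{F(t_i(\theta)+\gamma Z_i)}{n^{-1}\sum_jF(t_i(\theta)+\gamma Z_j)} .
\]
Similar criteria are used for independent data when only participants are sampled (Lancaster and Imbens, 1996). Define the seminorm $\|\theta\|_n^2=\sum_iY_i(t_i(\theta)^2+\gamma^2)$.

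\begin{theorem}\label{rate}
Suppose Assumptions \ref{apar} and \ref{aexc} hold.
\begin{enumerate}[(a)]
\item For every $n$, network, and $x>0$, $\prob(\|\tilde\theta-\theta_0\|_n>x)\le C/x$.
\item Let $S_i$ be the share of adopting neighbors in an undirected network, and let $\lambda_{\min}(n^{-1}\sum_iV_iV_i')\ge c$. Suppose there are at least $cn$ non-isolated agents who, together with all their neighbors, have degree at most $C$. Then $\tilde\theta-\theta_0=O_p(n^{-1/2})$.
\end{enumerate}
\end{theorem}
\begin{proof} See \S\ref{pexo}. \end{proof}

\noindent Part (a) gives the rate of a regression among adopters in which $S_i$ is exogenous. Part (b) leaves the rest of the network unrestricted, and neither part excludes tipping points. When $\delta_0>0$, the rate in (b) cannot be improved, because $\Y$ is a function of the variables $(X_i'\beta_0+\varepsilon_i)/\delta_0$, which are independent draws from a regular location-scale model. Identification in this theorem uses the shape of $F$. The next section does without it.

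\section{Inference with an Endogenous Network}\label{sendo}

We now let a randomized incentive $Z_i$, such as a subsidy, play the role of the shock, and move all unobservables into the environment. The game is
\[
Y_i=\ind\{Z_i+\delta S_i+e_i\ge0\},\qquad S_i=\sum_jw_{ij}Y_j,
\]
where $\delta\ge0$ and the observed weights satisfy $w_{ij}\ge0$, $w_{ii}=0$, and $\sum_jw_{ij}\le1$. The terms $e_i$ are unobserved. They may be heterogeneous and dependent in any way, and arbitrarily related to the network. This allows for latent homophily, correlated effects, and strategic link formation before the experiment.

\begin{assump}[Randomized Incentive]\label{arand}
(a) The $Z_i$ are i.i.d.\ and independent of $(\bm e,\bm w)$, with mean $\mu$ and known density $f$ on $[0,1]$ satisfying $c\le f\le C$. (b) For a known $\eta>0$, we have $-e_i-\delta s\in[\eta,1-2\eta]$ for all $i$ and $s\in[0,1]$. (c) The partition depends only on $\bm w$, and $\sum_i\sum_{j\in g(i)}w_{ij}^2\ge cn$.
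\end{assump}

\noindent Part (b) is a large-support condition, and it is strong: the range of incentives must cover every agent's reservation value. Part (c) holds with $D=2$ if a nonvanishing share of the agents can be matched in pairs along links with weights bounded away from zero. Define
\[
\tilde Y_i=\frac{Y_i}{f(Z_i)},\qquad \tilde S_i=\frac{S_i\,\ind\{Z_i>1-\eta\}}{\eta f(Z_i)},\qquad h_i=\sum_{j\in g(i)}w_{ij}(Z_j-\mu).
\]
The instrumental variables estimator and its clustered standard error are
\[
\hat\delta=\frac{\sum_ih_i\tilde Y_i}{\sum_ih_i\tilde S_i},\qquad \mathrm{se}^2=\frac{\sum_g\big(\sum_{i\in g}h_i(\tilde Y_i-\hat\delta\tilde S_i)\big)^2}{(\sum_ih_i\tilde S_i)^2}.
\]

\begin{theorem}\label{endo}
Under Assumption \ref{arand}, $\hat\delta-\delta=O_p(n^{-1/2})$. If the sequence is non-tipping, then $(\hat\delta-\delta)/\mathrm{se}\dlim\mathcal N(0,1)$.
\end{theorem}
\begin{proof} See \S\ref{pendo}. \end{proof}

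\noindent The clusters are not independent, and most links may run between them. The standard error is valid because the cluster sums of these particular moments are exactly uncorrelated.

\begin{remark}[Design]
The experimenter can guarantee the non-tipping condition. It suffices to add to all incentives a common amount $\alpha$, drawn uniformly from a short interval over which Assumption \ref{arand}(b) continues to hold. By Corollary \ref{cmain}(a)(iii), the usual confidence interval then has correct asymptotic coverage, averaged over the design.
\end{remark}

\section{Conclusion}\label{sconc}

When actions are complements and an extremal equilibrium is played, inference on social interactions from one network does not require weak dependence. Suitably weighted residuals are exactly orthogonal, and their studentized sums are asymptotically normal on any network away from tipping points.

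Several questions remain open. Our estimators need not be efficient, and we do not know whether maximum likelihood is asymptotically normal in the same generality. Inverse probability weights can be noisy when choice probabilities are small, and we have not studied finite-sample performance numerically. Finally, the argument relies on extremal selection, and we do not know whether other selection rules admit moments with similar properties.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Andersson, H. and T. Britton (2000). {\em Stochastic Epidemic Models and Their Statistical Analysis}. Springer.

Azuma, K. (1967). Weighted sums of certain dependent random variables. {\em T\^ohoku Mathematical Journal} 19, 357--367.

Ball, F. (1986). A unified approach to the distribution of total size and total area under the trajectory of infectives in epidemic models. {\em Advances in Applied Probability} 18, 289--310.

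Becker, N. G. (1989). {\em Analysis of Infectious Disease Data}. Chapman and Hall.

Bramoull\'e, Y., H. Djebbari and B. Fortin (2009). Identification of peer effects through social networks. {\em Journal of Econometrics} 150, 41--55.

Chatterjee, S. (2008). A new method of normal approximation. {\em Annals of Probability} 36, 1584--1610.

Comets, F. and M. Jan\v{z}ura (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. {\em Journal of Applied Probability} 35, 608--621.

Deb, N. (2025). Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields. arXiv:2510.04972.

Gao, W. Y. and M. Li (2026). Single-network finite-sample inference in strategic network formation models. arXiv:2607.27505.

Graham, B. S. and A. Pelican (2023). Scenario sampling for large supermodular games. arXiv:2307.11857.

Granovetter, M. (1978). Threshold models of collective behavior. {\em American Journal of Sociology} 83, 1420--1443.

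Jia, P. (2008). What happens when Wal-Mart comes to town: An empirical analysis of the discount retailing industry. {\em Econometrica} 76, 1263--1316.

Karlin, S. (1968). {\em Total Positivity}, Vol.\ I. Stanford University Press.

Kojevnikov, D., V. Marmer and K. Song (2021). Limit theorems for network dependent random variables. {\em Journal of Econometrics} 222, 882--908.

Krauth, B. V. (2006). Simulation-based estimation of peer effects. {\em Journal of Econometrics} 133, 243--271.

Lancaster, T. and G. Imbens (1996). Case-control studies with contaminated controls. {\em Journal of Econometrics} 71, 145--160.

Leung, M. P. (2019). Inference in models of discrete choice with social interactions using network data. arXiv:1911.07106.

Leung, M. P. and H. R. Moon (2026). Normal approximation in large network models. arXiv:1904.11060.

Lewbel, A. (2000). Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables. {\em Journal of Econometrics} 97, 145--177.

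Li, L. and M. Henry (2022). Finite sample inference in incomplete models. arXiv:2204.00473.

Russo, L. (1982). An approximate zero-one law. {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 61, 129--139.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. {\em Proceedings of the Sixth Berkeley Symposium} 2, 583--602.

Tarski, A. (1955). A lattice-theoretical fixpoint theorem and its applications. {\em Pacific Journal of Mathematics} 5, 285--309.

van der Vaart, A. W. and J. A. Wellner (1996). {\em Weak Convergence and Empirical Processes}. Springer.

Xu, X. and L.-F. Lee (2015). Estimation of a binary choice game model with network links. Working paper.
\par}

\newpage
\appendix
\renewcommand{\thesection}{SA.\arabic{section}}
\section*{Supplemental Appendix}

For a function $\phi(\tau,y)$, write $\phi^H=\phi(\tau,\Y^H)$, and omit the superscript when $H$ is empty. A random variable is {\em free of} $\tau_i$ if it is a function of the other shocks. In particular, $\Y^H$ is free of $\tau_i$ for $i\in H$.

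\section{Proof of Exact Orthogonality}\label{porth}

\begin{lemma}[Forcing]\label{force}
Let $H$ and $K$ be disjoint sets of agents. Then $\Y^H\le\Y^{H\cup K}$, and
\[
\{Y_i^H=1\text{ for all }i\in K\}=\{u_i(S_i(\Y^{H\cup K}))+\tau_i\ge0\text{ for all }i\in K\}.
\]
On this event, $\Y^H=\Y^{H\cup K}$.
\end{lemma}
\begin{proof}
Let $\Phi^H$ be the best-response map with $H$ forced to adopt. It is nondecreasing, so by Tarski's theorem $\Y^H$ is the largest $y$ with $y\le\Phi^H(y)$. Since $\Phi^H\le\Phi^{H\cup K}$, we have $\Y^H\le\Y^{H\cup K}$. On the left-hand event, the inequalities hold at $\Y^H$ and hence at $\Y^{H\cup K}$. On the right-hand event, $\Y^{H\cup K}$ is a fixed point of $\Phi^H$. Then $\Y^{H\cup K}\le\Y^H$, so the two are equal and all members of $K$ adopt.
\end{proof}

The same comparison of best-response maps shows that $\Y$ is nondecreasing in each shock. If the $p_i$ are positive, taking $H=\emptyset$ and integrating out the shocks of $K$ gives, for any function $\phi$ of the profile,
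\begin{equation}\label{tilt}
\E\Big[\phi(\Y)\prod_{i\in K}\frac{Y_i}{p_i(S_i(\Y))}\Big]=\E[\phi(\Y^K)].
\end{equation}

\begin{lemma}\label{ibp}
Let $H\subseteq H'$ and $i\notin H'$.
\begin{enumerate}[(a)]
\item $\E_i[\psi_i^H]=0$.
\item If $\phi(\tau,y)$ is bounded and does not involve $\tau_i$, then $\E[\psi_i^H\phi^{H'}]=\E[b_i(\phi^{H'\cup\{i\}}-\phi^{H'})]$.
\item If $j\notin H'$ and $g(j)\ne g(i)$, then $\E[(\psi_i^H)'\psi_j^{H'}]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $s=S_i(\Y^{H\cup\{i\}})$, which is free of $\tau_i$. By Lemma \ref{force},
\[
\psi_i^H=\ind\{u_i(s)+\tau_i\ge0\}\,a_i(\tau_{g(i)},s)-b_i(\tau_{g(i)}).
\]
Now apply \eqref{bal}.

(b) If $Y_i^H=1$, then $Y_i^{H'}=1$, and so $\Y^{H'}=\Y^{H'\cup\{i\}}$. If $Y_i^H=0$, then $\psi_i^H=-b_i$. In either case,
\[
\psi_i^H(\phi^{H'}-\phi^{H'\cup\{i\}})=b_i(\phi^{H'\cup\{i\}}-\phi^{H'}).
\]
Since $\phi^{H'\cup\{i\}}$ is free of $\tau_i$, part (a) gives $\E[\psi_i^H\phi^{H'\cup\{i\}}]=0$.

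(c) By (b), the expectation equals $\E[b_i'(\psi_j^{H'\cup\{i\}}-\psi_j^{H'})]$. As $b_i$ is free of $\tau_j$, this vanishes by (a) applied to $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}]
By multilinearity, it suffices to consider scalar balanced statistics of agents in distinct groups. We claim that $\E[\phi\prod_{i\in K}\psi_i^H]=0$ whenever $K$ is a nonempty set of such agents, $H$ is disjoint from $K$, and $\phi$ is a bounded function of the shocks outside the groups of $K$. For $|K|=1$, this is Lemma \ref{ibp}(a). Otherwise pick $i\in K$. By Lemma \ref{ibp}(b), the expectation equals
\[
\E\Big[b_i\phi\prod_{j\in K\setminus\{i\}}\psi_j^{H\cup\{i\}}\Big]-\E\Big[b_i\phi\prod_{j\in K\setminus\{i\}}\psi_j^H\Big],
\]
and both terms vanish by induction.

The tail bound follows by the argument of Azuma (1967). On the interval containing $v'\psi_g$, bound $x\mapsto e^{\lambda x}$ by its chord $\ell_g$, which is affine and positive. Then
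\[
\E\Big[e^{\lambda\sum_gv'\psi_g}\Big]\le\E\Big[\prod_g\ell_g(v'\psi_g)\Big]=\prod_g\ell_g(0)\le e^{\lambda^2\sum_gR_g^2/8}.
\]
The last step is Hoeffding's lemma, since $\ell_g(0)$ is the moment generating function of a centered variable supported on the two endpoints. Apply Markov's inequality and optimize over $\lambda$.
\end{proof}

\section{Proof of the CLT}\label{pclt}

{\bf Proof Sketch.} Stein's method asks how a smooth function of $\nu$ changes when one agent is forced to adopt. A cascade of size $s$ could move $\nu$ by as much as $s/\sqrt n$, and bounding it in this way would give no useful result. But the changes in the statistics of the affected agents are themselves centered and orthogonal. The expected effect is therefore only of order $s/n$, and only the first moment of $s$ is needed.

\begin{lemma}\label{stein}
Let $\xi=(\Sig,B)$, and let $G(\nu,\xi)$ take values in $\R^k$ and have bounded continuous first and second derivatives. Then
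\[
\big|\E\big[\nu'G(\nu,\xi)-\tr\big(\Sig\,\nabla_\nu G(\nu,\xi)\big)\big]\big|\le C(1+\chi_n)/\sqrt n,
\]
where $C$ depends only on the derivative bounds, the dimensions, $D$, and $L$.
\end{lemma}
\begin{proof}
Write $z=(\nu,\xi)=\sum_gz_g$, where
\[
z_g=\Big(n^{-1/2}\psi_g,\ n^{-1}\psi_g\psi_g',\ n^{-1}\sum_{j\in g}B_j\Big).
\]
Let $z_{-g}=z-z_g$. As a function of $(\tau,y)$, it does not involve $\tau_g$.

{\em Step 1.} By Taylor's theorem, $G(z)=G(z_{-g})+n^{-1/2}\nabla_\nu G(z)\psi_g+O(n^{-1})$, uniformly. Multiply by $n^{-1/2}\psi_g'$ and sum over groups to obtain
\begin{equation}\label{step1}
\E[\nu'G(z)-\tr(\Sig\nabla_\nu G(z))]=n^{-1/2}\sum_i\E[\psi_i'G(z_{-g(i)})]+O(n^{-1/2}).
\end{equation}

{\em Step 2.} Fix $i$, and put $g=g(i)$. Lemma \ref{ibp}(b) gives
\[
\E[\psi_i'G(z_{-g})]=-\E\big[b_i'\big(G(z_{-g})-G(z_{-g}^i)\big)\big].
\]
For $j\notin g$, let $\Delta_j=\psi_j-\psi_j^i$. For all $j$, let $d_j=(Y_j^i-Y_j)+(S_j(\Y^i)-S_j(\Y))\in[0,2]$. Then $|\Delta_j|\le Ld_j$, and the $\xi$-components of $z_{-g}$ and $z_{-g}^i$ differ by at most $Cn^{-1}\sum_jd_j$. With $Q=\nabla_\nu G(z_{-g}^i)$, Taylor's theorem gives
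\begin{equation}\label{step2}
|\E[\psi_i'G(z_{-g})]|\le n^{-1/2}\sum_{j\notin g}|\E[b_i'Q\Delta_j]|+\frac Cn\E\Big[\Big|\sum_{j\notin g}\Delta_j\Big|^2\Big]+\frac Cn\sum_j\E[d_j].
\end{equation}

{\em Step 3: the linear term.} Fix $j\notin g$, and let $Q_j=\nabla_\nu G\big((z_{-g}-z_{g(j)})^{\{i,j\}}\big)$. Both $Q_j$ and $b_i$ are free of $\tau_j$, and $\E_j[\Delta_j]=0$ by Lemma \ref{ibp}(a). Hence $\E[b_i'Q_j\Delta_j]=0$.

If $Y_j^i=0$, then $Y_j=0$ and $\Delta_j=0$. If $Y_j^i=1$, then $\Y^i=\Y^{\{i,j\}}$ by Lemma \ref{force}. In that case the arguments of $Q$ and $Q_j$ differ only by $z^i_{g(j)}$, so $|Q-Q_j|\le Cn^{-1/2}$. Therefore
\[
|\E[b_i'Q\Delta_j]|=|\E[b_i'(Q-Q_j)\Delta_j]|\le Cn^{-1/2}\E[d_j].
\]

{\em Step 4: the quadratic term.} Let $j,l\notin g$. If they belong to different groups, each of the four terms in the expansion of $\E[\Delta_j'\Delta_l]$ vanishes by Lemma \ref{ibp}(c). If they belong to the same group, $|\Delta_j'\Delta_l|\le2L^2d_j$. Thus $\E[|\sum_{j\notin g}\Delta_j|^2]\le2DL^2\sum_j\E[d_j]$.

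By Steps 3 and 4, the right side of \eqref{step2} is at most $Cn^{-1}\sum_j\E[d_j]=2C\,\E[M(\Y^i)-M(\Y)]$. Substituting into \eqref{step1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
For $\xi=(\Sigma,b)$, set $\tilde\varphi(x,\xi)=\varphi(\Sigma^{-1/2}x,\Sigma,b)$ if $\Sigma\in\mathbb S_k$, and zero otherwise. This function is smooth and compactly supported. For $t\in[0,1]$, define
\[
G_t(x,\xi)=\E_N\big[\nabla_x\tilde\varphi(\sqrt t\,x+\sqrt{1-t}\,\Sigma^{1/2}N,\xi)\big],
\]
again zero unless $\Sigma\in\mathbb S_k$. It vanishes for $\Sigma$ outside a compact subset of $\mathbb S_k$, and the matrix square root is smooth on $\mathbb S_k$. So its first and second derivatives are bounded uniformly in $t$.

Now let $\xi=(\Sig,B)$ and $\Psi(t)=\E[\tilde\varphi(\sqrt t\,\nu+\sqrt{1-t}\,\Sig^{1/2}N,\xi)]$. The left side of \eqref{be} is $|\Psi(1)-\Psi(0)|$. Gaussian integration by parts gives, for $t\in(0,1)$,
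\[
\Psi'(t)=\frac1{2\sqrt t}\,\E\big[\nu'G_t(\nu,\xi)-\tr(\Sig\,\nabla_\nu G_t(\nu,\xi))\big].
\]
Apply Lemma \ref{stein} and integrate over $t$.
\end{proof}

\section{Proofs for Tipping Points}\label{pmult}

\begin{proof}[Proof of Theorem \ref{mult}]
(a) Let $W_i=Y_i/p_i(S_i(\Y);\alpha)-1$. By \eqref{tilt}, the $W_i$ are centered and uncorrelated, $\E[W_i^2]\le1/\kappa$, and
\begin{equation}\label{cov}
\chi_n(\alpha)=\E\Big[M(\Y)\sum_iW_i\Big].
\end{equation}
The first bound follows from the Cauchy--Schwarz inequality.

For the second, put $\lambda=\kappa t\le1/4$ and $\Lambda=\prod_i(1+\lambda W_i)$. Expand $\Lambda=\prod_i(1-\lambda+\lambda Y_i/p_i)$ and use \eqref{tilt}. This gives $\E[\Lambda]=1$ and $\E[M(\Y)\Lambda]=\E[M(\Y^{\mathcal H})]$, where the random set $\mathcal H$ includes each agent independently with probability $\lambda$.

In the game with $\mathcal H$ forced, the agents' decision rules are independent, nondecreasing binary functions of exposure. Their means are $\lambda+(1-\lambda)p_i(s;\alpha)\le p_i(s;\alpha+t)$. On the finite range of $S_i$, any such rule with mean $p(s)$ has the law of $s\mapsto\ind\{U_i\le p(s)\}$, with $U_i$ uniform. Coupling the two games through the $U_i$ gives $\E[M(\Y^{\mathcal H})]\le m_n(\alpha+t)$.

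Next, $\Lambda-1\ge\log\Lambda\ge\lambda\sum_iW_i-\lambda^2\sum_iW_i^2$, because $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. Multiplying by $M(\Y)\in[0,1]$ and using \eqref{cov},
\[
m_n(\alpha+t)-m_n(\alpha)\ge\E[M(\Y)(\Lambda-1)]\ge\lambda\chi_n(\alpha)-\lambda^2n/\kappa .
\]
Divide by $\lambda$.

(b) Since $m_n$ takes values in $[0,1]$, we have $\int_I[m_n(\alpha+t)-m_n(\alpha)]\,d\alpha\le t$. Integrate the second bound in (a) and let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
(a) In case (i), take $t=x/\sqrt n$ with $x\in(0,1]$ in Theorem \ref{mult}(a). This gives $\limsup_n\chi_n(\alpha)/\sqrt n\le x$, and $x$ is arbitrary. In case (ii), call the limit $m$. For any fixed $t>0$, the increment in (i) has limit superior at most $m(\alpha+t)-m(\alpha)$, so (i) holds. In case (iii), $\E[\chi_n(\alpha)]$ is bounded by Theorem \ref{mult}(b).

(b) Averaging \eqref{be} over the environment, the difference of expectations is at most $C\,\E[\min\{1,(1+\chi_n)/\sqrt n\}]\to0$. The sequence $(N,\Sig,B)$ is tight in $\R^k\times\mathbb S_k\times\R^m$. Smooth, compactly supported functions determine weak convergence to a probability measure on this space.
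\end{proof}

\begin{proof}[Proof of Proposition \ref{ptip}]
Let $p(s)=F(\alpha+\delta s)$. The function $\log(s/(1-s))-\delta s$ has one local maximum, followed by a local minimum at $s_1$ with value $\alpha$. Hence $p$ has exactly two fixed points $s_0<s_1$, and $p(s)\le s$ on $[s_0,1]$.

Write the best response as $\ind\{U_i\le p(S_i)\}$ with $U_i$ uniform. Let $\mathbb F_n$ be the empirical distribution function of the $U_i$, let $\mathbb B_n(t)=\sqrt n(\mathbb F_n(t)-t)$, and put $q_l=p((l-1)/(n-1))$. There is a profile with $l$ adopters and $y\le\Phi^\emptyset(y)$ exactly when $n\mathbb F_n(q_l)\ge l$. The number of adopters in $\Y$ is therefore the largest such $l$, say $l^*$. Maximality implies $n\mathbb F_n(q_{l^*})=l^*$. Thus $\nu=\mathbb B_n(q_{l^*})/q_{l^*}$, and by the Glivenko--Cantelli theorem $l^*/n$ is within $o_p(1)$ of $\{s_0,s_1\}$.

By Donsker's theorem, $\mathbb B_n$ is asymptotically equicontinuous and converges to a Brownian bridge $\mathbb B$. Fix $\epsilon>0$. The next two statements hold outside events of vanishing probability.
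\begin{itemize}
\item If $\mathbb B_n(s_1)>\epsilon$, then $l=\lfloor ns_1\rfloor$ satisfies $n\mathbb F_n(q_l)-l=\sqrt n\,\mathbb B_n(q_l)+O(1)>0$. So $l^*/n$ is near $s_1$.
\item If $\mathbb B_n(s_1)<-\epsilon$, then $l^*/n$ is near $s_0$. Otherwise, $p(s)\le s$ near $s_1$ would give $0=n\mathbb F_n(q_{l^*})-l^*\le\sqrt n\,\mathbb B_n(q_{l^*})+O(1)<0$.
\end{itemize}
Letting $\epsilon\downarrow0$,
\[
\prob(T>0)\to\prob(\mathbb B(s_1)>0)+\prob(\mathbb B(s_1)<0<\mathbb B(s_0))>1/2 .
\]
Here $\Sig$ is bounded away from zero. By Corollary \ref{cmain}(b), no subsequence has $\chi_n=o(\sqrt n)$. Theorem \ref{mult}(a) gives the matching upper bound.
\end{proof}

\section{Proofs for Exogenous Networks}\label{pexo}

\begin{proof}[Proof of Theorem \ref{gmm}]
The statistics $h_iW_i(\theta_0)$ are balanced by Example \ref{eW}. Since $h_{il}W_i(\theta_0)$ lies in a nonrandom interval of length $|h_{il}|/F(X_i'\beta_0)$, part (a) follows from Theorem \ref{orth} and a union bound. Choice probabilities are bounded away from one, so $|W_i|\ge c$ and $\lambda_{\min}(\Sig(\theta_0))\ge c$. Part (b) follows from Corollary \ref{cmain}(b).

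For (c), $W_i(\theta)$ has uniformly bounded first and second derivatives. A Taylor expansion gives
\[
\sqrt n(\hat\theta-\theta_0)=-\Omega^{-1}J'\Sig^{-1/2}T+o_p(1),
\]
with the right side evaluated at $\theta_0$, and $\Omega(\tilde\theta)=\Omega(\theta_0)+o_p(1)$. The studentized estimator is therefore $r'T+o_p(1)$, where
\[
r=-\Sig^{-1/2}J\Omega^{-1}v/(v'\Omega^{-1}v)^{1/2}.
\]
This is a unit vector and a continuous function of $(\Sig,J)$ wherever $J$ has full column rank. Because $J$ is a local average, Corollary \ref{cmain}(b) shows that $r'T$ has the same subsequential limits as $r'N$, which is standard normal.
\end{proof}

For $\vartheta=(t,\gamma)$, let $P_\vartheta$ be the distribution with density $\rho(z;\vartheta)=F(t+\gamma z)/\int F(t+\gamma z')\pi(dz')$ with respect to $\pi$.

\begin{lemma}\label{kl}
Under Assumption \ref{aexc}, the Kullback--Leibler divergence satisfies $\mathrm{KL}(P_{\vartheta_0},P_\vartheta)\ge c|\vartheta-\vartheta_0|^2$, uniformly over $\vartheta,\vartheta_0$ in a compact set with $|\gamma_0|$ bounded away from zero.
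\end{lemma}
\begin{proof}
The divergence is smooth in $(\vartheta_0,\vartheta)$. By compactness, it suffices to show that the Fisher information is nonsingular and that $P_\vartheta=P_{\vartheta_0}$ implies $\vartheta=\vartheta_0$. Replacing $z$ by $-z$ if necessary, assume $\gamma_0>0$. Let $R=F/F'$. Then $R(x)=1+e^x$ for the logit, and $R(x)=\int_0^\infty e^{xy-y^2/2}dy$ for the probit. Both are strictly convex.

If $v=(v_1,v_2)$ is a null vector of the information matrix, then $v_1+v_2z=v_3R(t_0+\gamma_0z)$ on the support of $\pi$ for some constant $v_3$. A line meets a strictly convex or concave curve at most twice. So $v_3=0$, and hence $v=0$.

If $P_\vartheta=P_{\vartheta_0}$, then $\log F(t+\gamma z)-\log F(t_0+\gamma_0z)$ takes the same value at four points. This forces $\gamma>0$. By Rolle's theorem, the function
\begin{equation}\label{zeros}
z\mapsto R(t+\gamma z)/\gamma-R(t_0+\gamma_0z)/\gamma_0
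\end{equation}
has three zeros. For the logit, \eqref{zeros} is a combination of at most three exponentials. It has at most two zeros unless it vanishes identically, in which case $\vartheta=\vartheta_0$. For the probit,
\[
R(t+\gamma z)/\gamma=\int_0^\infty e^{zy}\,\gamma^{-2}e^{ty/\gamma-y^2/(2\gamma^2)}dy .
\]
If $\vartheta\ne\vartheta_0$, the log ratio of the two integrands is a nonzero polynomial in $y$ of degree at most two. So \eqref{zeros} is the Laplace transform of a nonzero function with at most two sign changes. Such a transform has no more real zeros than the function has sign changes (Karlin, 1968), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Condition on $(\bm V,\bm A)$, and regard $\gamma_0Z_i+\varepsilon_i$ as the shock. Fix a profile $y$ with set of adopters $K$. By Lemma \ref{force},
\[
\{\Y=y\}=\{\Y^K=y\}\cap\bigcap_{i\in K}\{V_i'\beta_{1,0}+\delta_0S_i(y)+\gamma_0Z_i+\varepsilon_i\ge0\}.
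\]
The first event involves only agents outside $K$. So given $\Y$, the $Z_i$ of the adopters are independent with laws $P_{\vartheta_i(\theta_0)}$, where $\vartheta_i(\theta)=(t_i(\theta),\gamma)$. All the $\vartheta_i(\theta)$ lie in a fixed compact rectangle, and $\sum_iY_i|\vartheta_i(\theta)-\vartheta_i(\theta')|^2=\|\theta-\theta'\|_n^2$.

(a) Let $\hat\pi$ be the empirical distribution of all the $Z_i$, and put
\[
\Gamma(\vartheta)=\log\int F(t+\gamma z)\hat\pi(dz)-\log\int F(t+\gamma z)\pi(dz).
\]
Then
\[
\ell_n(\theta)-\ell_n(\theta_0)=-\sum_iY_i\,\mathrm{KL}(P_{\vartheta_i(\theta_0)},P_{\vartheta_i(\theta)})+\mathbb M(\theta)-\sum_iY_i[\Gamma(\vartheta_i(\theta))-\Gamma(\vartheta_i(\theta_0))],
\]
where $\mathbb M(\theta)$ is $\sum_iY_i\log[\rho(Z_i;\vartheta_i(\theta))/\rho(Z_i;\vartheta_i(\theta_0))]$ minus its mean given $\Y$. Write $r=\|\theta-\theta_0\|_n$. By Lemma \ref{kl}, the first term is at most $-c_0r^2$ for a constant $c_0>0$.

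For the last term, let $\kappa_n$ be the Kolmogorov distance between $\hat\pi$ and $\pi$. Integration by parts gives $|\nabla\Gamma|\le C\kappa_n$, so the term is at most $C\kappa_n\sqrt n\,r$ in absolute value. By the Dvoretzky--Kiefer--Wolfowitz inequality, this is at most $c_0r^2/4$ for all $r\ge x$, except on an event of probability at most $C/x$.

Given $\Y$, Hoeffding's inequality shows that $\mathbb M$ has sub-Gaussian increments with respect to $C\|\cdot\|_n$. A ball of radius $r$ in a seminorm on $\R^d$ is covered by $(3r/\epsilon)^d$ balls of radius $\epsilon\le r$. Dudley's entropy bound (van der Vaart and Wellner, 1996, Corollary 2.2.8) thus gives
\[
\E\Big[\sup_{\|\theta-\theta_0\|_n\le r}|\mathbb M(\theta)|\ \Big|\ \Y\Big]\le Cr .
\]
Apply Markov's inequality on each shell $2^jx\le r<2^{j+1}x$, $j\ge0$, and sum. This shows that $|\mathbb M(\theta)|\le c_0r^2/4$ for all $r\ge x$, except on an event of probability at most $C/x$. Outside the two exceptional events, $\ell_n(\theta)<\ell_n(\theta_0)$ whenever $r\ge x$.

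(b) It suffices to show that $\|\theta\|_n^2\ge cn|\theta|^2$ for all $\theta$, with probability tending to one. Choose $\bar u$ to bound $|X_i'\beta_0+\delta_0s|$. An agent with $\varepsilon_i\ge\bar u$ always adopts, and one with $\varepsilon_i<-\bar u$ never does. In particular, $\sum_iY_i\ge cn$ with probability tending to one, which takes care of $\gamma$.

Let $\mathcal I$ be the set of agents described in the statement. Let $E_i^+$ be the event that $\varepsilon_j\ge\bar u$ for $j=i$ and all her neighbors. Let $E_i^-$ be the event that $\varepsilon_i\ge\bar u$ and $\varepsilon_j<-\bar u$ for all her neighbors. For $i\in\mathcal I$, both have probability at least $c$. The sum $\sum_iY_i(V_i'\beta_1+\delta S_i)^2$ is bounded below by each of
\[
\sum_{i\in\mathcal I}\big[\ind_{E_i^+}(V_i'\beta_1+\delta)^2+\ind_{E_i^-}(V_i'\beta_1)^2\big]\qquad\text{and}\qquad\frac12\sum_i\ind\{\varepsilon_i\ge\bar u\}(V_i'\beta_1)^2-n\delta^2 .
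\]
The means of these quadratic forms are at least $cn\delta^2$ and $cn|\beta_1|^2-n\delta^2$. Their coefficients are sums of bounded variables, each dependent on boundedly many others, and so deviate from their means by $O_p(\sqrt n)$. A suitable convex combination of the two bounds proves the claim.
\end{proof}

\section{Proof for Endogenous Networks}\label{pendo}

\begin{proof}[Proof of Theorem \ref{endo}]
Condition on $(\bm e,\bm w)$. By Assumption \ref{arand}(a) and (b), Assumption \ref{adisp} holds at the given intercept, so $\chi_n\le C\sqrt n$.

{\em Step 1: the moments are balanced.} Let $r_i=\tilde Y_i-\delta\tilde S_i$. Every agent with $Z_i>1-\eta$ adopts, so
\[
r_i=Y_i\,\frac{1-\delta S_i\ind\{Z_i>1-\eta\}/\eta}{f(Z_i)} .
\]
With exposure fixed at $s$, the mean of this expression over $Z_i$ is $(1+e_i+\delta s)-\delta s=1+e_i$. Since $h_i$ is free of $Z_i$, the statistic
\[
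\psi_i=h_i(r_i-1-e_i)+(Z_i-\mu)\sum_{j\in g(i)}w_{ji}(1+e_j)
\]
is balanced. The unknown terms cancel within each group, leaving $\psi_g=\sum_{i\in g}h_ir_i$. Hence $\hat\delta-\delta=\sqrt n\,\nu/\sum_ih_i\tilde S_i$, and $\nu=O_p(1)$ by Theorem \ref{orth}.

{\em Step 2: the first stage.} Put $\omega_i=\ind\{Z_i>1-\eta\}/(\eta f(Z_i))$, which has mean one. Then
\[
\sum_ih_i\tilde S_i=\sum_j\zeta_j,\qquad\text{where}\quad\zeta_j=(Z_j-\mu)\sum_{i\in g(j)\setminus\{j\}}w_{ij}\omega_iS_i .
\]
The variable $S_i-w_{ij}Y_j$ is nondecreasing in $Z_j$, so its covariance with $Z_j$ under $\E_j$ is nonnegative. By Lemma \ref{force}, $Y_j$ is the indicator that $Z_j$ is at least a threshold in $[\eta,1-2\eta]$ that is free of $Z_j$. So $\E_j[(Z_j-\mu)Y_j]\ge c$. It follows that $\E_j[\zeta_j]\ge c\sum_{i\in g(j)}w_{ij}^2\omega_i$. By Assumption \ref{arand}(c) and Chebyshev's inequality, $\sum_j\E_j[\zeta_j]\ge cn$ with probability tending to one.

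Let $\bar\zeta_j=\zeta_j-\E_j[\zeta_j]$. For $l\notin g(j)$, the variable $\zeta_j^l-\E_j[\zeta_j^l]$ is free of $Z_l$, and hence is uncorrelated with $\bar\zeta_l$. Therefore
\[
|\E[\bar\zeta_j\bar\zeta_l]|\le C\,\E|\zeta_j-\zeta_j^l|\le C\sum_{i\in g(j)}\E[S_i(\Y^l)-S_i(\Y)].
\]
Summing over $j$ and $l$, and adding the $O(n)$ within-group terms, gives $\var(\sum_j\bar\zeta_j)\le Cn(1+\chi_n)\le Cn^{3/2}$. So $\sum_ih_i\tilde S_i\ge cn$ with probability tending to one. With Step 1, this proves the first claim.

{\em Step 3: the variance.} In each group $g$, pick an agent $i$ who maximizes $\sum_{j\in g}w_{ij}$. Let $E_g$ be the event that $Z_i\in(1-2\eta,1-\eta]$ and that $Z_j<\min\{\eta,\mu/2\}$ for all other $j\in g$. On this event, $r_j=0$ for those $j$, $r_i=1/f(Z_i)$, and $|h_i|\ge(\mu/2)\sum_{j\in g}w_{ij}$. Hence
\[
\psi_g^2\ge c\,\ind_{E_g}\sum_{j,l\in g}w_{jl}^2 .
\]
The events $E_g$ are independent and have probability at least $c$. Thus $\Sig\ge c$ with probability tending to one.

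Replacing $\delta$ by $\hat\delta$ changes $\Sig$ by $O_p(n^{-1/2})$, and the first stage is positive with probability tending to one. Therefore $(\hat\delta-\delta)/\mathrm{se}=T+o_p(1)$, and Corollary \ref{cmain}(b) proves the second claim.
\end{proof}

\end{document}
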